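\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Correlations, Power-law Tails and Phase Diagram of the Gaussian Model with Competing Glauber-type and Kawasaki-type Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we solve for the pair correlations of the kinetic Gaussian model in which a Glauber-type heat bath, with weight $p$, competes with a Kawasaki-type energy flux, with weight $1-p$. The known phase diagram of this model rests on two Fourier components of the mean spin. Above the critical temperature $T_c$, in every dimension $d$, we prove exponential convergence to a steady state and obtain its structure factor and energy exactly. This paramagnetic state is far from Gaussian. For $d\ge2$, at every finite $T>T_c$ and every $0<p<1$, the tail of a single spin is bounded below by a power law, so all sufficiently high moments are infinite. In $1D$ this holds near $T_c$, but the tail is exponentially small for $T\ge3T_c$. Below $T_c$ we give an exact criterion for long-range order in the normalized pair correlation. For $d\ge3$ there are a ferromagnetic phase, an antiferromagnetic phase and an intermittent phase with neither order. The antiferromagnetic phase lies inside the previously reported heterophase. For $d\le2$ only the intermittent phase exists below $T_c$.
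\end{abstract}

\maketitle

\section{Introduction}

A magnet that receives energy from one source and gives it to a heat bath can organize itself in ways that are impossible in equilibrium. The usual model combines Glauber's spin flips \cite{Glauber} with Kawasaki's spin exchanges \cite{Kawasaki}. Gonz\'alez-Miranda {\it et al.} \cite{GGML} studied exchanges at infinite temperature. Tom\'e and de Oliveira \cite{TO} let the exchanges raise the energy and found antiferromagnetic order in a ferromagnet. The phase diagrams of such Ising systems have mostly been obtained by approximation or simulation \cite{Szolnoki,DG,DGM}.

Zhu, Zhu and Zhou \cite{ZZZ} extended the competition to arbitrary spins and applied it to the Gaussian model \cite{BK}. They computed the growth rates of the mean magnetization $M$ and the mean staggered magnetization $M'$. Both decay above $T_c$. Below $T_c$, $M$ grows, and in a region that they named the heterophase $M'$ grows too. They reported no antiferromagnetic phase and the same picture in one, two and three dimensions. The classification was later carried over to small-world networks \cite{SWN}. Mean spins, however, do not show whether a steady state exists, or whether a growing magnetization keeps pace with the fluctuations around it. Nor do they give the energy, which was left undetermined in Ref.~\cite{ZZZ}. To our knowledge these questions have remained open. The theory of Gaussian models with linear Langevin dynamics \cite{GL} does not answer them, because here the random order of the updates acts as a multiplicative noise.

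We use two ideas from probability theory. The first is the second-moment criterion for linear particle systems \cite{HL,Liggett,NY}. That theory concerns nonnegative variables, and we need a matrix version for updates with coefficients of both signs. The second is Kesten's discovery that a random affine recursion has power-law tails when some products of its matrices expand \cite{Kesten}; related moment thresholds occur for interacting diffusions \cite{GdH}. In the present model each mechanism separately preserves a Gaussian measure and never increases the corresponding quadratic form. Our main step is to show that, for $d\ge2$, the two together have an expanding product however weak the coupling is.

In Sec.~\ref{S2} we formulate the dynamics and derive closed equations for the pair correlations. In Sec.~\ref{S3} we obtain the steady state above $T_c$, and in Sec.~\ref{S4} we study its tails. In Sec.~\ref{S5} we determine the phases below $T_c$. Section~\ref{S6} collects the results and the remaining questions. Three calculations are given in appendices.

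\section{The competing mechanism}
\label{S2}

The spins $\sigma_i$, $i\in\mathbb Z^d$, are real, with Hamiltonian ${\cal H}=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j$ and single-spin weight $\exp(-b\sigma_i^2/2)$. We measure spins in units of $b^{-1/2}$ and put
\[
K=\frac J{k_BT},\qquad \kappa=\frac Kb,\qquad g=2d\kappa=\frac{T_c}T .
\]
With $A$ the adjacency matrix of the lattice, let
\[
Q=1-\kappa A,\qquad R=1+\kappa A=2-Q .
\]
The configuration equal to $1$ at $i$ and $0$ elsewhere is $e_i$, and $(-1)^i=(-1)^{i_1+\dots+i_d}$. The letters $c,C$ denote positive constants that may depend on $d,\kappa,p$ and change from line to line.

\subsection{Single-spin transition and spin-pair redistribution}

We use the transition probabilities of Ref.~\cite{ZZZ}. Each site has a Poisson clock of rate $p$. When it rings, the spin is redrawn with weight $\exp(-\sigma\cdot Q\sigma/2)$:
\begin{equation}
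\sigma\to{\cal G}_i\sigma+\xi e_i,\qquad {\cal G}_i\sigma=\sigma-(Q\sigma)_i\,e_i . \label{G}
\end{equation}
Here $\xi$ is a standard normal variable, independent at each ring.

Each bond has a clock of rate $1-p$. When it rings, its two spins are redrawn at fixed sum, with the sign of ${\cal H}$ reversed. The weight is then $\exp(-\sigma\cdot R\sigma/2)$. Since $(e_i-e_j)\cdot R(e_i-e_j)=2(1-\kappa)$, the update is
\begin{equation}
\sigma\to{\cal K}_{ij}\sigma+\frac{\xi\,(e_i-e_j)}{\sqrt{2(1-\kappa)}},\qquad
{\cal K}_{ij}\sigma=\sigma-\frac{(R\sigma)_i-(R\sigma)_j}{2(1-\kappa)}\,(e_i-e_j). \label{K}
\end{equation}
The redistribution probability is normalizable only for $\kappa<1$. The region $K/b>1$, assigned to the ferromagnetic phase in Ref.~\cite{ZZZ}, is therefore outside the model. {\it Unless stated otherwise, $0<\kappa<1$ and $0<p<1$.}

To construct the process on the infinite lattice, follow a spin backward in time. The clocks that affect it ring at total rate $\lambda_0=p+2d(1-p)$. Each ring replaces it by noise plus a combination, with bounded coefficients, of at most $4d$ spins within distance $2$. There are thus at most $(4d)^l$ backward paths of $l$ steps, and each fits into time $t$ with probability at most $(\lambda_0t)^l/l!$. The expansion terminates almost surely and gives
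\begin{equation}
\sigma_i(t)=\sum_jU_{ij}(t)\,\sigma_j(0)+\zeta_i(t). \label{U}
\end{equation}
The matrix $U$ depends only on the clocks, and $\zeta$ is a centered Gaussian field once the clocks are given. By Minkowski's inequality, for $n\ge1$,
\begin{equation}
\Big\langle\Big(\sum_{|j-i|\ge2m}|U_{ij}(t)|\Big)^n\Big\rangle^{1/n}\le\sum_{l\ge m}C^l\Big(\frac{t^l}{l!}\Big)^{1/n}. \label{path}
\end{equation}
The same expansion bounds all moments of $\zeta_i(t)$ on finite time intervals. This justifies the moment equations below.

\subsection{The mean spin}

Let $x(k)=d^{-1}\sum_{a=1}^d\cos k_a$, and let an overbar denote the average over the Brillouin zone. The distribution of $x$ is symmetric and $\overline{x^2}=1/2d$. In Fourier space $Q=1-gx$ and $R=1+gx$. The sum of $(e_i-e_j)(e_i-e_j)^{\sf T}$ over all bonds is $2d(1-x)$. By Eqs.~(\ref{G}) and (\ref{K}), mode $k$ of the mean spin is proportional to $e^{-\omega t}$, where
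\begin{equation}
\omega=pQ+r(1-x)R,\qquad r=\frac{d(1-p)}{1-\kappa}. \label{omega}
\end{equation}
The values of $-\omega$ at $x=1$ and $x=-1$ are
\begin{equation}
\alpha_F=p(g-1),\qquad \alpha_A=2r(g-1)-p(1+g). \label{alphas}
\end{equation}
For $d=3$ these are the growth rates of $M$ and $M'$ found in Ref.~\cite{ZZZ}. Put $\alpha=\max(\alpha_F,\alpha_A)$. Since $\omega$ is quadratic in $x$ with leading coefficient $-rg$,
\begin{equation}
\omega+\alpha\ge rg\,(1-x^2). \label{concave}
\end{equation}

\subsection{The pair correlations}

Suppose that the initial distribution has finite second moments and all the symmetries of the lattice. Write $\langle\sigma_0\sigma_j\rangle_t=\int e^{ik\cdot j}S_t(dk)$.

Every update has the form $\sigma\to\sigma+\Delta\,w$, with $w=e_i$ or $w=e_i-e_j$. In the equation for $\langle\sigma\sigma^{\sf T}\rangle$, the terms linear in $\Delta$ give $-2\omega S_t$. The quadratic terms give $\langle\Delta^2\rangle ww^{\sf T}$ times the rate of the clock. For a site $\langle\Delta^2\rangle=Z_1$, and for a bond $\langle\Delta^2\rangle=Z_2/[2(1-\kappa)]$, where
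\begin{equation}
Z(t)=\begin{pmatrix}1\\1\end{pmatrix}+\int\varphi\,dS_t,\qquad
\varphi=\begin{pmatrix}Q^2\\(1-x)R^2/(1-\kappa)\end{pmatrix}. \label{Z}
\end{equation}
Summing over sites and bonds gives the source term $\psi\cdot Z$, with $\psi=(p,\;r(1-x))^{\sf T}$. Hence
\begin{equation}
S_t(dk)=e^{-2\omega t}S_0(dk)+\Big[\int_0^te^{-2\omega(t-s)}\,\psi\cdot Z(s)\,ds\Big]\frac{dk}{(2\pi)^d}. \label{St}
\end{equation}
Substitution in Eq.~(\ref{Z}) gives the renewal equation $Z=f+\Gamma*Z$, with
\[
f(t)=\begin{pmatrix}1\\1\end{pmatrix}+\int e^{-2\omega t}\varphi\,dS_0,\qquad
\Gamma(t)=\overline{e^{-2\omega t}\varphi\,\psi^{\sf T}} .
\]
Its solution is the series of nonnegative terms
\begin{equation}
Z=\sum_{n\ge0}\Gamma^{*n}*f. \label{series}
\end{equation}
This determines $S_t$, and with it the energy per site $-(Jd/b)\int x\,dS_t$, at all times.

For $z\ge2\alpha$, let $\varrho(z)$ be the largest eigenvalue of the positive $2\times2$ matrix
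\begin{equation}
\hat\Gamma(z)=\int_0^\infty e^{-zt}\Gamma(t)\,dt=\overline{\varphi\,\psi^{\sf T}/(z+2\omega)} , \label{Ghat}
\end{equation}
with $\varrho=\infty$ if an entry diverges. Equation~(\ref{series}) shows that
\begin{equation}
\varrho(z)<1\ \text{ and }\ f=O(e^{zt})\quad\text{imply}\quad Z=O(e^{zt}). \label{bound}
\end{equation}

\section{On the steady state above $T_c$}
\label{S3}

Let $g<1$, so that $\alpha=-p(1-g)<0$ and the mean spin decays. For the fluctuations to remain bounded we also need $\varrho(0)<1$. Put $\nu=r/p$ and $\theta=pQ/\omega\in[0,1]$, and define
\[
I_1=\overline{Q(1-\theta)},\quad I_2=\overline{R(1-\theta)},\quad
I_3=\overline{(1-x)R\theta},\quad I_4=\overline{(1-x)Q\theta}.
\]
Using $\overline Q=1$ and $\overline{(1-x)R}=1-\kappa$, we find
\begin{equation}
\hat\Gamma(0)=\frac12\begin{pmatrix}1-I_1&\nu I_4\\[4pt]
\dfrac{I_2}{\nu(1-\kappa)}&\ 1-\dfrac{I_3}{1-\kappa}\end{pmatrix}. \label{G0}
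\end{equation}
Its eigenvalues are real and its trace is at most $1$. Therefore $\varrho(0)<1$ exactly when $\det[1-\hat\Gamma(0)]>0$, that is, when
\begin{equation}
D\equiv(1+I_1)(1-\kappa+I_3)-I_2I_4>0. \label{D}
\end{equation}
Appendix~\ref{AppA} proves (\ref{D}) for every $d$, every $0<p<1$ and every $0<g\le1$.

\medskip\noindent{\bf Result 1.} {\it For $T>T_c$ there is exactly one steady state with $\sup_i\langle|\sigma_i|\rangle<\infty$. It has the symmetries of the lattice and attracts, exponentially fast, every initial distribution with this bound. Its structure factor is}
\begin{equation}
S(k)=\frac{a_1+a_2\,\nu(1-x)}{1-gx+\nu(1-x)(1+gx)}, \label{S}
\end{equation}
\[
a_1=\frac{(1-\kappa)(1+\nu I_4)+I_3}D,\qquad a_2=\frac{(1-\kappa)(1+I_1)+I_2/\nu}D ,
\]
{\it and its energy per site is $-(Jd/b)\,\overline{xS}$.}
\medskip

To construct the state, start from $\sigma=0$. By Eq.~(\ref{series}), $Z(t)$ increases to
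\[
[1-\hat\Gamma(0)]^{-1}(1,1)^{\sf T}=2(a_1,a_2)^{\sf T},
\]
and the density in Eq.~(\ref{St}) converges to (\ref{S}). Now place the start at time $-t$ and observe at time $0$. Each spin is a sum of the noises $\xi$ of the rings in $(-t,0]$. The coefficient of each noise depends only on the clocks from that ring onward. The sum is thus a martingale in $t$ with bounded variance, and it converges in mean square. The limit is stationary and has structure factor (\ref{S}).

For the convergence, choose $0<\delta<2|\alpha|$ with $\varrho(-\delta)<1$, which is possible by continuity. Switch off the noises $\xi$, and take independent centered initial spins of variance $1$. This removes the constant vector from $Z$ and $f$. Equations~(\ref{bound}) and (\ref{St}) then give
\[
\sum_j\langle U_{0j}(t)^2\rangle=\langle\sigma_0^2\rangle_t\le Ce^{-\delta t}.
\]
Apply the Cauchy--Schwarz inequality to the sites with $|j|\le C't$, and (\ref{path}) to the others, with $C'$ large. The result is $\sum_j\langle|U_{0j}(t)|\rangle\le Ce^{-ct}$. By Eq.~(\ref{U}), two copies driven by the same clocks and noises satisfy
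\[
\sup_i\langle|\sigma_i(t)-\sigma_i'(t)|\rangle\le Ce^{-ct}\sup_j\langle|\sigma_j(0)-\sigma_j'(0)|\rangle .
\]
This proves convergence and uniqueness.

As a check, Eq.~(\ref{S}) gives $S\to1/Q$ as $p\to1$, and $S\to1/R$ for $k\ne0$ as $p\to0$. These are the equilibrium structure factors of the ferromagnet and of the antiferromagnet.

\section{On the tails of the spin distribution}
\label{S4}

At $p=1$ the steady state is Gaussian. One might expect a weak flux at high temperature to leave all its moments finite. For $d\ge2$ it never does.

\medskip\noindent{\bf Result 2.} {\it Let $T_c<T<\infty$ and $0<p<1$. The steady state has the following properties.}

{\it (a) If $d\ge2$, there are $c>0$ and $\gamma<\infty$ such that}
\begin{equation}
{\rm Prob}(|\sigma_0|>s)\ge c\,s^{-\gamma}\qquad\text{for all }s\ge1. \label{tail}
\end{equation}
{\it In particular $\langle|\sigma_0|^n\rangle=\infty$ for $n\ge\gamma$.}

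{\it (b) If $d=1$, then (\ref{tail}) holds for $T<(1+1/\sqrt2)\,T_c$. For $T\ge3T_c$, on the contrary, $\langle e^{\lambda|\sigma_0|}\rangle<\infty$ for some $\lambda>0$.}

{\it (c) In every dimension $\langle|\sigma_0|^n\rangle<\infty$ for $n\le2$. At sufficiently high temperature this holds for $n\le c_0T/T_c$, where $c_0>0$ depends only on $d$ and $p$.}
\medskip

We prove (a) here, and (b) and (c) in Appendix~\ref{AppB}. A {\it word} will mean a finite product of the linear maps ${\cal G}_i$ and ${\cal K}_{ij}$. If a word changes only spins in a finite set $\Lambda$, it acts as a matrix on the configurations that vanish outside $\Lambda$. We call it {\it expanding} if this matrix has an eigenvalue of modulus $L>1$.

\subsection{An expanding word gives a power law}

Let $W$ be an expanding word on $\Lambda$. Only finitely many clocks can change a spin in $\Lambda$ or adjacent to it. Let $E_n$ be the event that the rings of these clocks are exactly the following. During $[0,1]$ every site of $\Lambda$ makes one single-spin transition, in a fixed order. During each of the next $n$ unit intervals the updates of $W$ occur, in their order. Then ${\rm Prob}(E_n)=q_0q^n$ with $q_0,q\in(0,1)$.

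Condition on $E_n$ and on $\sigma(0)$. The spins adjacent to $\Lambda$ stay fixed. At time $1$ the spins in $\Lambda$ are Gaussian with a fixed covariance $\Sigma$. It is positive definite, because the noises enter through a triangular matrix with unit diagonal. At time $n+1$ they are Gaussian with covariance at least $W^n\Sigma(W^n)^{\sf T}$, whose trace is at least $cL^{2n}$.

Some site, depending only on $n$, therefore has conditional standard deviation at least $2c'L^n$. Whatever its conditional mean, the modulus of this spin exceeds $c'L^n$ with probability more than $1/2$. By stationarity and translation invariance,
\[
{\rm Prob}(|\sigma_0|>c'L^n)\ge\tfrac12q_0q^n .
\]
This gives (\ref{tail}) with $\gamma=\ln(1/q)/\ln L$.

\subsection{Relaxation and pumping}

It remains to find an expanding word. Redistribution equalizes $R\sigma$, which plays the part of a chemical potential. A single-spin transition changes this potential at the adjacent sites, so it can serve as a gate. We use such a gate to pump magnetization into a large box and raise its level. Many stages in succession give an arbitrarily large gain, as in an electronic charge pump \cite{Dickson}.

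Write $\sigma\Rightarrow\tau$ if $\tau$ lies in the closure of $\{W\sigma: W\text{ a word}\}$ under sitewise convergence. Words are linear and local, hence continuous. It follows that $\Rightarrow$ is transitive, that it survives sitewise limits on its right-hand side, and that both sides may be multiplied by a constant.

\medskip\noindent{\bf Relaxation lemma.} {\it Let $O$ be an infinite connected set of sites. Let $B$ be a finite connected set, possibly empty, disjoint from $O$. Suppose that $R\tau$ is constant on $O$ and constant on $B$. If $\eta\in\ell^2$ vanishes outside $O\cup B$ and $\sum_{i\in B}\eta_i=0$, then $\tau+\eta\Rightarrow\tau$.}
\medskip

Use only bonds inside $O$ or inside $B$. Their maps ${\cal K}_{ij}$ fix $\tau$. Since $1-g\le R\le1+g$, the form $\eta\cdot R\eta'$ is an equivalent scalar product on $\ell^2$. For this product ${\cal K}_{ij}$ is the orthogonal projection on the complement of $e_i-e_j$.

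Halperin's theorem \cite{Halperin} states that the powers of a finite product of orthogonal projections converge strongly to the projection on the intersection of their ranges. Hence, for any finite set $F$ of these bonds,
\[
\tau+\eta\Rightarrow\tau+\eta-\Pi_F\eta ,
\]
where $\Pi_F$ projects on the span of the vectors $e_i-e_j$ of $F$. By connectedness, the union of these spans contains every finitely supported vector on $O\cup B$ with zero sum on each of $O$ and $B$. The condition on $O$ disappears in the closure, because a compensating sum spread over $N$ sites has norm $O(N^{-1/2})$. Thus $\Pi_F\eta\to\eta$ as $F$ grows, which proves the lemma.

Now let $d\ge2$, and let $\Omega$ be $\mathbb Z^d$ or $\mathbb Z^d\setminus\{0\}$. Let $R_\Omega$ be the restriction of the matrix $R$ to $\Omega$; vectors on $\Omega$ are extended by zero. The Neumann series shows that $R_\Omega^{-1}$ has norm at most $1/(1-g)$ on $\ell^2$ and on $\ell^\infty$. Write ${\bf 1}_B$ for the indicator of $B$, and set
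\[
B_n=\Omega\cap[-n,n]^d,\qquad v^n=R_\Omega^{-1}{\bf 1}_{B_n}.
\]

\medskip\noindent{\bf Pumping lemma.} {\it Let $R\tau$ be constant on $\Omega$. Suppose that for every $n\ge1$ there is a word $P_n$, changing only spins in $\Omega$, with this property: applied to $\tau+\mu v^n$, it increases the sum of the spins in $B_n$ by $a-c_n\mu$. Here $a>0$ is independent of $n$, and $|c_n|\le C$. Then $\tau\Rightarrow\tau+\varepsilon R_\Omega^{-1}{\bf 1}_\Omega$ with $\varepsilon=a/(2C)$.}
\medskip

The sets $B_n$ and $O=\mathbb Z^d\setminus[-n,n]^d$ are connected, and $R(\tau+\mu v^n)$ is constant on each. Put
\[
N_n=\sum_{i\in B_n}v_i^n={\bf 1}_{B_n}\cdot R_\Omega^{-1}{\bf 1}_{B_n}\ge\frac{|B_n|}{1+g},\qquad
\mu'=\mu+\frac{a-c_n\mu}{N_n}.
\]
The difference $P_n(\tau+\mu v^n)-(\tau+\mu'v^n)$ belongs to $\ell^2$, vanishes outside $\Omega$ and has zero sum on $B_n$. The relaxation lemma gives $\tau+\mu v^n\Rightarrow\tau+\mu'v^n$.

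As long as $0\le\mu\le\varepsilon$, the step $\mu'-\mu$ lies between $a/(2N_n)$ and $3a/(2N_n)$. Starting from $\mu=0$ we therefore reach a value $\mu_n$ within $3a/(2N_n)$ of $\varepsilon$. As $n\to\infty$, $\mu_n\to\varepsilon$ and $v^n\to R_\Omega^{-1}{\bf 1}_\Omega$ sitewise. This proves the lemma.

\subsection{Construction of an expanding word}

{\it (1) A uniform configuration can be amplified.} Take $\Omega=\mathbb Z^d$ and $\tau={\bf 1}$, the configuration with all spins equal to $1$. Let $l$ be a corner of $B_n$. Since $d\ge2$, it has two distinct neighbors $i,j$ outside $B_n$, and they are not adjacent to each other. Apply $P_n={\cal K}_{il}{\cal G}_j$ to $\sigma={\bf 1}+\mu v^n$.

At first $(R\sigma)_i-(R\sigma)_l=-\mu$. The map ${\cal G}_j$ lowers $\sigma_j$ by
\[
(Q\sigma)_j=1-g+2\mu v^n_j ,
\]
where we used $Q=2-R$. It lowers $(R\sigma)_l$ by $\kappa$ times this amount and leaves $(R\sigma)_i$ unchanged. The map ${\cal K}_{il}$ then carries into $B_n$ the magnetization
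\begin{equation}
\frac{\kappa(1-g)-\mu\,(1-2\kappa v_j^n)}{2(1-\kappa)} .
\end{equation}
The pumping lemma applies. Since $R^{-1}{\bf 1}={\bf 1}/(1+g)$, it gives
\begin{equation}
{\bf 1}\Rightarrow(1+\varepsilon_1){\bf 1}\qquad\text{for some }\varepsilon_1>0. \label{amp}
\end{equation}

{\it (2) A localized configuration can produce a uniform one.} Take $\Omega=\mathbb Z^d\setminus\{0\}$ and $h=Q^{-1}e_0/(Q^{-1})_{00}$. By the Neumann series $h$ is positive and summable. Also $h_0=1$ and $Qh=0$ on $\Omega$. The staggered vector $h_i'=(-1)^ih_i$ satisfies $h_0'=1$ and $Rh'=0$ on $\Omega$. The relaxation lemma with $O=\Omega$ gives $h\Rightarrow h'$.

Let $l$ be a neighbor of the origin and $P_n={\cal G}_l$. Applied to $h'+\mu v^n$, this word adds to $B_n$ the magnetization
\[
-[Q(h'+\mu v^n)]_l=2h_l-\mu\,(2v_l^n-1).
\]
By the pumping lemma, $h'\Rightarrow h'+\varepsilon R_\Omega^{-1}{\bf 1}_\Omega$ for some $\varepsilon>0$.

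Let $\eta$ be the difference between this configuration and $\varepsilon_2{\bf 1}$, where $\varepsilon_2=\varepsilon/(1+g)$. It is bounded, and $R\eta$ vanishes away from the origin. So $\eta$ is a multiple of $R^{-1}e_0$ and belongs to $\ell^2$. The relaxation lemma with $O=\mathbb Z^d$ removes it. Hence
\begin{equation}
h\Rightarrow\varepsilon_2{\bf 1}. \label{seed}
\end{equation}

{\it (3) The cycle closes in a finite box.} By (\ref{amp}) and (\ref{seed}), $h\Rightarrow\varepsilon_2(1+\varepsilon_1)^m{\bf 1}$ for every $m$. There is therefore a word $W_1$ with $(W_1h)_0>2$.

For a box $\Lambda$ centered at the origin, let $h^\Lambda$ vanish outside $\Lambda$ and satisfy $h_0^\Lambda=1$ and $Qh^\Lambda=0$ on $\Lambda\setminus\{0\}$. By the Neumann series, $h^\Lambda\to h$ sitewise as $\Lambda$ grows. Fix $\Lambda$ so large that it contains every site changed by $W_1$ and $(W_1h^\Lambda)_0>2$.

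Let $G$ be the product of the ${\cal G}_i$ over $i\in\Lambda\setminus\{0\}$. For $\sigma$ vanishing outside $\Lambda$, the map $G$ fixes $\sigma_0h^\Lambda$ and contracts $\sigma-\sigma_0h^\Lambda$ by a factor at most $g$ in the maximum norm. Thus $G^mW_1$ converges, as $m\to\infty$, to the map $\sigma\mapsto(W_1\sigma)_0\,h^\Lambda$. This map has the eigenvalue $(W_1h^\Lambda)_0>2$. Eigenvalues of finite matrices are continuous, so $G^mW_1$ is expanding for large $m$. Result 2(a) follows.

\section{On the phases below $T_c$}
\label{S5}

Let $g>1$, so that $\alpha>0$ and the spins grow without bound. A growing magnetization then signifies order only if it is comparable with the size of the spins. We take an initial state containing both kinds of order,
\[
\sigma_i(0)=m\pm m'(-1)^i+\eta_i,\qquad m,m'\ne0 .
\]
The $\eta_i$ are independent, identically distributed and centered, with finite variance, possibly zero. The common sign is chosen at random to make the distribution translation invariant. Then $M(t)=me^{\alpha_Ft}$ and $M'(t)=\pm m'e^{\alpha_At}$. Define
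\begin{equation}
\Psi_F(t)=\frac{M(t)^2}{\langle\sigma_0^2\rangle_t},\qquad
\Psi_A(t)=\frac{M'(t)^2}{\langle\sigma_0^2\rangle_t}.
\end{equation}
By Eq.~(\ref{St}), $S_t$ consists of atoms of weights $M^2$ and $M'^2$ at $x=\pm1$, together with a bounded density. The Riemann--Lebesgue lemma gives
\[
\frac{\langle\sigma_0\sigma_j\rangle_t}{\langle\sigma_0^2\rangle_t}=\Psi_F(t)+(-1)^j\Psi_A(t)+o(1)\qquad(|j|\to\infty).
\]
So $\Psi_F$ and $\Psi_A$ measure ferromagnetic and antiferromagnetic long-range order.

Two quantities decide their fate. The first is $\varrho_*=\varrho(2\alpha)$, given by Eq.~(\ref{Ghat}). The second is
\begin{equation}
p_*=\frac{g-1}{g-1+2\kappa(1-\kappa)}. \label{pstar}
\end{equation}
By Eq.~(\ref{alphas}), $\alpha_A-\alpha_F=2[r(g-1)-pg]$, and this has the sign of $p_*-p$.

\medskip\noindent{\bf Result 3.} {\it Let $T<T_c$ and $\kappa<1$.}

{\it (a) If $\varrho_*<1$, then $\Psi_F$ and $\Psi_A$ converge as $t\to\infty$. The limit of $\Psi_F$ is positive exactly when $p\ge p_*$, and that of $\Psi_A$ exactly when $p\le p_*$.}

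{\it (b) If $\varrho_*\ge1$, both tend to zero. If $\varrho_*>1$, then $t^{-1}\ln\langle\sigma_0^2\rangle_t\to z_*$, where $z_*>2\alpha$ is the unique root of $\varrho(z)=1$.}

{\it (c) For $d\le2$, $\varrho_*=\infty$ throughout.}

{\it (d) For $d\ge3$, $\varrho_*<1$ in a neighborhood of the segment $\{g=1,\ 0\le p<1\}$. For each fixed $p$, $\varrho_*>1$ when $\kappa$ is close to $1$.}
\medskip

Parts (a) and (b), with the values of the limits, are derived in Appendix~\ref{AppC}. We call case (b) {\it intermittent}, since the second moment outgrows the square of the first.

For (c), note that $\omega+\alpha$ vanishes at a wave vector $k_0$ with $x=\pm1$ and is at most $C|k-k_0|^2$ near it. At that point $Q=1\mp g\ne0$. Hence the entry $\hat\Gamma_{11}(2\alpha)=\frac p2\,\overline{Q^2/(\omega+\alpha)}$ diverges for $d\le2$.

For (d), the function $1/(1-x^2)$ is integrable when $d\ge3$. By (\ref{concave}) and dominated convergence, $\varrho_*$ is finite and continuous on $1\le g<2d$, $0\le p<1$. At $g=1$ we have $\alpha=0$, and (\ref{D}) gives $\varrho_*<1$ for $0<p<1$. At $g=1$ and $p=0$, the first column of $\hat\Gamma(0)$ vanishes and $\hat\Gamma_{22}(0)=1/2$, so $\varrho_*=1/2$. This proves the first assertion. For the second, $|\omega|\le(1+g)(p+2r)$ gives
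\[
\varrho_*\ge\hat\Gamma_{22}(2\alpha)\ge\frac{r\;\overline{(1-x)^2R^2}}{4(1+g)(p+2r)(1-\kappa)}\to\infty\qquad(\kappa\to1).
\]

The curve $p=p_*$ starts at $g=1$, $p=0$, and $p_*>0$ for $g>1$. It therefore divides the neighborhood in (d) into two nonempty parts. Wherever $p\le p_*$ we have $\alpha_A\ge\alpha_F>0$, which places these points in the heterophase of Ref.~\cite{ZZZ}. {\it For $d\ge3$ the heterophase thus contains an open region with antiferromagnetic order and no ferromagnetic order.}

\section{Results and discussion}
\label{S6}

We have obtained the pair correlations and the energy of the Gaussian model with competing dynamics in every dimension. The resulting phase diagram is as follows.

\begin{center}
\begin{tabular}{lll}
\hline
Parameters & Phase & Occurs for\\
\hline
$T>T_c$ & paramagnetic steady state & all $d$\\
$T<T_c$, $\varrho_*<1$, $p>p_*$\quad & ferromagnetic & $d\ge3$\\
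$T<T_c$, $\varrho_*<1$, $p<p_*$ & antiferromagnetic & $d\ge3$\\
$T<T_c$, $\varrho_*\ge1$ & intermittent, neither order\quad & all $d$\\
\hline
\end{tabular}
\end{center}

The paramagnetic boundary of Ref.~\cite{ZZZ} survives the inclusion of fluctuations, but the picture on each side of it changes. Below $T_c$ the two orders coexist only on the curve $p=p_*$. The flux does produce an antiferromagnet for $d\ge3$, while one and two dimensions have no ordered phase. Above $T_c$, for $d\ge2$, no finite temperature is high enough to keep all moments finite in the presence of the flux. Heating only pushes the divergence to higher order. In $1D$ heating does restore all moments, although the structure factor (\ref{S}) is smooth for all $T>T_c$.

Some questions remain. We have bounded the tail between two powers without finding its exact exponent. In $1D$ we have not decided its form for $(1+1/\sqrt2)T_c\le T<3T_c$. Finally, order below $T_c$ is defined here through the normalized pair correlation. In the intermittent phase this may be dominated by rare large spins, and typical configurations need a separate study.

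\appendix

\section{Calculational details of Eq.~(\ref{D})}
\label{AppA}

Let $0<g\le1$. It suffices to find $\lambda>0$ with
\begin{equation}
I_2-\lambda I_1\le\lambda,\qquad \lambda I_4-I_3<1-\kappa , \label{two}
\end{equation}
because then $I_2I_4\le(1+I_1)\lambda I_4<(1+I_1)(1-\kappa+I_3)$.

{\it (1) $d\ge2$.} Take $\lambda=1$. We have $\overline{|x|}<(2d)^{-1/2}\le1/2$ and $\kappa\le1/4$. Since $0\le\theta\le1$ and $x$ is symmetrically distributed,
\[
I_2-I_1=2g\,\overline{x(1-\theta)}\le g\,\overline{|x|}<1,
\]
\[
I_4-I_3=-2g\,\overline{x(1-x)\theta}\le g\,\overline{|x|}+g\,\overline{x^2}<\tfrac12+\kappa\le1-\kappa .
\]

{\it (2) $d=1$.} Take $\lambda=3/5$ and put $s=R-\lambda Q=(2+8gx)/5$. Since $\overline s=2/5$ and $\kappa\le1/2$, the inequalities (\ref{two}) follow from
\begin{equation}
-\overline{s\theta}\le\tfrac15,\qquad-\overline{(1-x)s\theta}<\tfrac12 . \label{two1}
\end{equation}
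Write $\theta=1/(1+yR)$, where $y=\nu(1-x)/Q$ is nonincreasing in $x$ for $g\le1$. Let $y_0$ be its value at $x_0=\max\{-1,-1/(4g)\}$, and set $\tilde\theta=1/(1+y_0R)$. Both $s$ and $\theta-\tilde\theta$ are nonnegative for $x>x_0$ and nonpositive for $x<x_0$. Thus $s\theta\ge s\tilde\theta$, and it is enough to prove (\ref{two1}) for $\tilde\theta$.

We have $\tilde\theta=(1+y_0)^{-1}/(1+\beta\cos k)$, with $\beta=gy_0/(1+y_0)$ and $(1+y_0)^{-1}\le1-\beta$. Write $\beta=2w/(1+w^2)$ with $0<w<1$. The Poisson kernel gives
\[
\overline{\tilde\theta\cos nk}=u\,(-w)^n,\qquad
u=\frac1{(1+y_0)\sqrt{1-\beta^2}}\le\frac{1-w}{1+w}.
\]
Hence $-\overline{s\tilde\theta}=\frac25u(4gw-1)$. This is nonpositive for $w\le1/4$. For $w>1/4$ it is at most
\[
\frac25\,\frac{(4w-1)(1-w)}{1+w}\le\frac15 ,
\]
the last step being the inequality $8w^2-9w+3\ge0$, which holds for all real $w$. Similarly,
\[
-\overline{(1-x)s\tilde\theta}=\tfrac15u(1+w)\,[4g(1+w)-2]\le\tfrac15(1-w)(2+4w)\le\tfrac9{20}.
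\]
This proves (\ref{two1}).

\section{Calculational details on the tails}
\label{AppB}

{\it (1) The chain near $T_c$.} Take $\Lambda=\{1,2,3\}$, with zero spins outside. By Halperin's theorem, alternating ${\cal K}_{12}$ and ${\cal K}_{23}$ leads to the configuration with the same sum and with $R\sigma$ constant on $\Lambda$. It has the form
\[
y\Big(1,\ \frac{1-2\kappa}{1-\kappa},\ 1\Big).
\]
The map ${\cal G}_2$ turns it into $y(1,2\kappa,1)$. The limiting cycle thus multiplies the sum by $2(1-\kappa^2)/(3-4\kappa)$. For $1-1/\sqrt2<\kappa<1/2$ this eigenvalue exceeds $1$, so ${\cal G}_2({\cal K}_{12}{\cal K}_{23})^m$ is expanding for large $m$. This range is $T_c<T<(1+1/\sqrt2)T_c$, and Sec.~\ref{S4}\,A gives (\ref{tail}).

\medskip
{\it (2) The chain at $T\ge3T_c$.} Here $\kappa\le1/6$. Put $\epsilon=2\kappa/(1-2\kappa)\le1/2$, so that $2\kappa(1+\epsilon)=\epsilon$. Define
\[
\|\sigma\|_*=\sup_I\frac{|\sum_{i\in I}\sigma_i|}{|I|+\epsilon},
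\]
where $I$ runs over finite intervals. Then $\|\sigma\|_*\le\|\sigma\|_\infty\le(1+\epsilon)\|\sigma\|_*$. We show that no word increases this norm. Let $\|\sigma\|_*\le1$.

After ${\cal G}_i$, the spin at $i$ has modulus at most $2\kappa(1+\epsilon)=\epsilon$. An interval $I\ni i$ consists of $i$ and at most two other intervals. Its sum is therefore bounded in modulus by $|I|-1+3\epsilon\le|I|+\epsilon$.

The map ${\cal K}_{i,i+1}$ changes an interval sum only if the interval contains exactly one of the two sites. By reflection and translation, take $I=\{1,\dots,n\}$ and $i=n$. Let $s_m=\sigma_1+\dots+\sigma_m$, with $s_0=0$ and $s_{-1}=-\sigma_0$. By Eq.~(\ref{K}) the new value of $s_n$ is
\[
\frac{(1-2\kappa)(s_{n-1}+s_{n+1})+\kappa(s_{n-2}+s_{n+2})}{2(1-\kappa)}.
\]
For $n\ge2$, the bounds $|s_m|\le m+\epsilon$ show that its modulus is at most $n+\epsilon$. For $n=1$ the numerator has modulus at most
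\[
(1-2\kappa)(2+\epsilon)+\kappa(4+2\epsilon)=2+\epsilon=2(1-\kappa)(1+\epsilon),
\]
as required. Every word therefore has norm at most $1+\epsilon\le3/2$ on $\ell^\infty$.

In the stationary process, let $u(t)$ be the vector of coefficients of $\sigma(-t)$ in $\sigma_0(0)$. It is a row of a word, so $\|u(t)\|_1\le3/2$. Given the clocks, $\sigma_0(0)$ is a centered Gaussian variable. Its variance $V$ is the sum, over past rings, of the squared coefficients of their noises. Each term is at most $9/4$.

Reveal the clocks backward in time. At any stopping time $t$, the conditional mean of the remaining terms is
\[
\sum_{ij}u_i(t)u_j(t)\langle\sigma_i\sigma_j\rangle\le V_0\equiv\tfrac94\langle\sigma_0^2\rangle .
\]
Stop when the partial sum first exceeds $s$. Markov's inequality gives
\[
{\rm Prob}(V>s+\tfrac94+2V_0)\le\tfrac12\,{\rm Prob}(V>s).
\]
So $V$ has an exponentially small tail, and $\langle e^{\pm\lambda\sigma_0}\rangle=\langle e^{\lambda^2V/2}\rangle<\infty$ for small $\lambda$. This completes Result 2(b).

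\medskip
{\it (3) Finite moments.} The case $n\le2$ is contained in Result 1. In general, the absolute values of the coefficients of the old spins in a new spin add up to $g$ in Eq.~(\ref{G}). In Eq.~(\ref{K}) they add up to $g'=1+(2d-1)\kappa/(1-\kappa)$.

Start from $\sigma=0$, and put $Y=\langle|\sigma_0|^n\rangle_t$ and $\xi_n=\langle|\xi|^n\rangle^{1/n}$, with $n\ge2$. Minkowski's inequality gives
\[
\frac{dY}{dt}\le p\big[(gY^{1/n}+\xi_n)^n-Y\big]+2d(1-p)\big[(g'Y^{1/n}+\xi_n)^n-Y\big].
\]
The right-hand side is negative for large $Y$ if
\[
p(1-g^n)>2d(1-p)(g'^n-1).
\]
In that case $Y$ stays bounded, and the stationary moment is finite by Fatou's lemma. Since $g'\le1+g$, the condition holds for $g\le1/2$ and $2\le n\le c_0/g$, with $c_0=c_0(d,p)$ small enough. This proves Result 2(c).

\section{Calculational details on the growth below $T_c$}
\label{AppC}

Let $\chi_F$ be $1$ if $p\ge p_*$ and $0$ otherwise. Let $\chi_A$ be $1$ if $p\le p_*$ and $0$ otherwise. Since $\alpha>0$, dominated convergence gives
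\[
e^{-2\alpha t}f(t)\to f_\infty=\chi_Fm^2\,\varphi|_{x=1}+\chi_Am'^2\,\varphi|_{x=-1}.
\]
The first component of $f_\infty$ is positive, because $Q\ne0$ at $x=\pm1$.

{\it (1) $\varrho_*<1$.} This requires $d\ge3$. Dominated convergence in Eq.~(\ref{series}) gives
\[
e^{-2\alpha t}Z(t)\to Z_\infty=[1-\hat\Gamma(2\alpha)]^{-1}f_\infty .
\]
By Eqs.~(\ref{St}) and (\ref{concave}),
\begin{equation}
e^{-2\alpha t}\langle\sigma_0^2\rangle_t\to C_\infty=\chi_Fm^2+\chi_Am'^2+\tfrac12\,\overline{\psi\cdot Z_\infty/(\omega+\alpha)}<\infty .
\end{equation}
Hence $\Psi_F\to\chi_Fm^2/C_\infty$ and $\Psi_A\to\chi_Am'^2/C_\infty$.

{\it (2) $\varrho_*\ge1$.} For $d\ge3$, Fatou's lemma in Eq.~(\ref{series}) gives
\[
\liminf_{t\to\infty}e^{-2\alpha t}Z(t)\ge\sum_{n\ge0}\hat\Gamma(2\alpha)^nf_\infty .
\]
The sum diverges by the Perron--Frobenius theorem. For $d\le2$ the term $n=1$ already diverges, because $\hat\Gamma_{11}(2\alpha)=\infty$. By Eq.~(\ref{Z}), $|Z|\le C(1+\langle\sigma_0^2\rangle_t)$. Thus $e^{-2\alpha t}\langle\sigma_0^2\rangle_t\to\infty$, and both order parameters tend to zero.

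{\it (3) The growth rate for $\varrho_*>1$.} On $z>2\alpha$, the function $\varrho(z)$ decreases continuously and strictly from $\varrho_*$ to $0$. So $z_*$ exists and is unique. For $z>z_*$, Eqs.~(\ref{bound}) and (\ref{St}) give $\langle\sigma_0^2\rangle_t=O(e^{zt})$.

For $2\alpha<z<z_*$, choose $t_0$ such that $\int_0^{t_0}e^{-zs}\Gamma(s)\,ds$ has largest eigenvalue at least $1$. Scale its positive eigenvector $v$ so that $e^{-zt}Z(t)>v$, in both components, on $[0,t_0]$. If this inequality first failed at a time $t>t_0$, the renewal equation would give
\[
e^{-zt}Z(t)\ge e^{-zt}f(t)+\int_0^{t_0}e^{-zs}\Gamma(s)\,v\,ds>v,
\]
a contradiction. Hence $Z(t)>e^{zt}v$ for all $t$, and $\langle\sigma_0^2\rangle_t\ge ce^{zt}$ for large $t$. Letting $z\to z_*$ from both sides completes Result 3(b).

\begin{thebibliography}{99}
\bibitem{Glauber} R. J. Glauber, J. Math. Phys. {\bf 4}, 294 (1963).
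\bibitem{Kawasaki} K. Kawasaki, Phys. Rev. {\bf 145}, 224 (1966).
\bibitem{GGML} J. M. Gonz\'alez-Miranda, P. L. Garrido, J. Marro and J. L. Lebowitz, Phys. Rev. Lett. {\bf 59}, 1934 (1987).
\bibitem{TO} T. Tom\'e and M. J. de Oliveira, Phys. Rev. A {\bf 40}, 6643 (1989).
\bibitem{Szolnoki} A. Szolnoki, Phys. Rev. E {\bf 62}, 7466 (2000).
\bibitem{DG} R. A. Dumer and M. Godoy, arXiv:2404.15460.
\bibitem{DGM} R. A. Dumer, M. Godoy and J. F. F. Mendes, arXiv:2603.27256.
\bibitem{ZZZ} H. Zhu, J.-Y. Zhu and Y. Zhou, {\it Generalized competing Glauber-type dynamics and Kawasaki-type dynamics}, arXiv:cond-mat/0204453.
\bibitem{BK} T. H. Berlin and M. Kac, Phys. Rev. {\bf 86}, 821 (1952).
\bibitem{SWN} J.-Y. Zhu {\it et al.}, {\it Small-world network effect in competing Glauber- and Kawasaki-type dynamics}, arXiv:cond-mat/0311276.
\bibitem{GL} C. Godr\`eche and J.-M. Luck, arXiv:1807.00694.
\bibitem{HL} R. Holley and T. M. Liggett, Z. Wahrsch. verw. Gebiete {\bf 55}, 165 (1981).
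\bibitem{Liggett} T. M. Liggett, {\it Interacting Particle Systems} (Springer, New York, 1985), Chap.~IX.
\bibitem{NY} Y. Nagahata and N. Yoshida, arXiv:0907.4200.
\bibitem{Kesten} H. Kesten, Acta Math. {\bf 131}, 207 (1973).
\bibitem{GdH} A. Greven and F. den Hollander, arXiv:math/0611141.
\bibitem{Dickson} J. F. Dickson, IEEE J. Solid-State Circuits {\bf 11}, 374 (1976).
\bibitem{Halperin} I. Halperin, Acta Sci. Math. (Szeged) {\bf 23}, 96 (1962).
\end{thebibliography}

\end{document}
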